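# CONTRACTIBLE SETS IN CUBIC GRAPHS: A QUADRATIC BOUND

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A set $X$ of vertices of a $3$-connected graph $G$ is *contractible* if it induces a connected subgraph and $G\setminus X$ is $2$-connected. McCuaig and Ota conjectured that for every $k$, every sufficiently large $3$-connected graph has a contractible set of exactly $k$ vertices. R. Tao recently proved this for cubic graphs, where "sufficiently large" means having about $16^k$ vertices. We show that for cubic graphs the threshold is polynomial: $10^5k^2$ vertices suffice. Thus a $3$-connected cubic graph on $n$ vertices has contractible sets of all sizes up to a constant multiple of $\sqrt n$, where previously this was known up to a constant multiple of $\log n$.

## 1. INTRODUCTION

This paper concerns the following conjecture of McCuaig and Ota [5]. The terms used are defined at the end of this section.

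**(1.1) Conjecture.** *For every integer $k\ge1$, every sufficiently large $3$-connected graph has a contractible set of size $k$.*

The case $k=2$ is Tutte's theorem on contractible edges [7]. The case $k=3$ was proved in [5], the case $k=4$ by Kriesell [2], and the case $k=5$ by Kriesell [4] for cubic graphs and by Vlasova [9] in general. Two relaxations are known for arbitrary $k$. Kriesell [3] proved the conjecture without the requirement that the set be connected. Karpov [1] showed that for $k\ge5$, every $3$-connected graph on at least $2k+1$ vertices has a contractible set of size between $k$ and $2k-4$. Recently Tao [6] proved (1.1) for cubic graphs, by way of the following.

**(1.2)** *Let $k\ge2$. Every $3$-connected cubic graph of diameter at least $4k$ has a contractible set of size $k$. Consequently, so does every $3$-connected cubic graph on at least $3\cdot2^{4k-1}-1$ vertices.*

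How large does the graph really have to be? There are $3$-connected cubic graphs of logarithmic diameter, and so the condition on the diameter in (1.2) cannot yield a bound that is less than exponential. Our main result is that a polynomial bound holds.

**(1.3)** *Let $k\ge1$ be an integer. Every $3$-connected cubic graph on at least $10^5k^2$ vertices has a contractible set of size $k$.*

We have not tried to optimize the constant. At least $k+3$ vertices are obviously needed, and we do not know whether a linear bound suffices. Nor do we settle (1.1) for graphs that are not cubic. We do obtain a linear bound when there is a small balanced edge-cut, and this is one step in the proof of (1.3).

**(1.4)** *Let $k\ge1$ be an integer, and let $G$ be a $3$-connected cubic graph. If $G$ has an edge-cut of size at most four with at least $6k$ vertices on each side, then $G$ has a contractible set of size $k$.*

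We obtain sets of size exactly $k$ by Tao's counting argument. It applies, for instance, to a contractible set that has a cut-edge with at least $k$ vertices on each side. The difficulty is to find such a configuration in a graph of small diameter. To do so we take a contractible set $A$ with as few edges leaving it as possible, and a much larger contractible set $U$ containing $A$. We then shrink $U$ towards $A$, losing a neighbor of $A$ at each step. Apart from $O(k)$ vertices, the part discarded in one step splits into pieces with at most four edges leaving each. If there is no contractible set of size $k$, the choice of $A$ forces these pieces to be small, and that bounds the size of $U$.

We now fix our notation. Graphs are finite and have no loops or parallel edges. Let $G$ be a graph with vertex-set $V$, and let $X,Y\subseteq V$ be disjoint. We write $\delta X$ for the set of edges with exactly one end in $X$, we put $d(X)=|\delta X|$, and $e(X,Y)$ is the number of edges between $X$ and $Y$. A nonempty set $X$ is *connected*, or *$2$-connected*, if the subgraph it induces is. The *components* of $X$ are the vertex-sets of the components of that subgraph. The set $X$ is *contractible* if $X$ is connected and $V-X$ is $2$-connected. We often use the same symbol for a path and its vertex-set.

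Section 2 contains the counting argument, and Section 3 the proof of (1.4). In Section 4 we show that a large set with few edges leaving it gives rise to a contractible set with few edges leaving it. Section 5 describes one step of the shrinking process, and in Section 6 we deduce (1.3).

## 2. EARS AND TWIGS

From now on $G$ is a $3$-connected cubic graph with vertex-set $V$, and $n=|V|$. We use the following facts without further mention.

- If $\emptyset\ne X\ne V$, then $d(X)\ge3$.
- If $X$ is connected, then $d(X)\le|X|+2$.
- If $X$ is contractible, then every vertex of $V-X$ has at most one neighbor in $X$.
- A subgraph of $G$ with at least three vertices is $2$-connected if and only if it is connected and has no cut-edge.

The last fact gives a convenient test.

$(*)$ *Let $H\subseteq J\subseteq V$, where $H$ is $2$-connected. If $e(S,J-S)\ge2$ for every nonempty $S\subseteq J-H$, then $J$ is $2$-connected.*

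Indeed, if $J$ is partitioned into two nonempty sets with at most one edge between them, then one of them is disjoint from $H$.

Let $U$ be contractible. An *ear* of $U$ is a path $Q$ with all its vertices in $U$, together with two distinct edges of $\delta U$, one at each end of $Q$. The path may consist of a single vertex, and the two extra edges count as edges of the ear. The set $(V-U)\cup Q$ is then $2$-connected. Every connected set $S\subseteq U$ with $e(S,V-U)\ge2$ contains an ear of $U$.

A *twig* of $U$ is a set $X\subseteq U$ with $e(X,U-X)=1$. In that case both $X$ and $U-X$ are connected.

**(2.1)** *Let $U$ be contractible.*

*(i) If $Q$ is an ear of $U$, then every component of $U-Q$ is contractible.*

*(ii) If $X$ is a twig of $U$, then $U-X$ is contractible.*

*Proof.* Let $K$ be a component of $U-Q$. A nonempty subset of $U-Q-K$ has no edge to $K$, and so (i) follows from $(*)$ with $H=(V-U)\cup Q$ and $J=V-K$. A nonempty subset of $X$ has at most one edge to $U-X$, and so (ii) follows from $(*)$ with $H=V-U$ and $J=H\cup X$. $\square$

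For $X\subseteq V$ let $\rho(X)=|X|+d(X)$. The next two lemmas are a version of the counting argument of [6]. We include proofs, because we need it in a different form.

**(2.2)** *Let $A,U$ be contractible, with $A\subsetneq U$. Then there is a contractible set $B$ with $A\subsetneq B\subseteq U$ and $\rho(B)=\rho(A)+2$.*

*Proof.* Choose a minimal contractible set $B$ with $A\subsetneq B\subseteq U$. Let $H=V-B$ and $L=B-A$, and let $N$ be the set of vertices of $L$ with a neighbor in $A$. Then $N\ne\emptyset$. Since $V-A$ is $2$-connected, $L$ contains an ear of $B$. If $Q$ is any such ear, then by (2.1) and the minimality of $B$, the set $A$ is a component of $B-Q$. Thus

(1) *every ear of $B$ contained in $L$ contains $N$.*

Fix such an ear $Q$, and direct it. At each vertex of $N$, one edge goes to $A$ and the other two are edges of $Q$.

Suppose that $L-N$ has a component $S$. By (1), $S$ contains no ear, and so $e(S,H)\le1$. All other edges of $\delta S$ go to $N$, and hence are edges of $Q$. Let $f,f'$ be the first and last edges of $Q$ in $\delta S$, and let $g$ be a third edge of $\delta S$.

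If $g$ is an edge of $Q$, then $Q$ passes through a vertex of $N$ between $f$ and $f'$. Replacing the part of $Q$ between $f$ and $f'$ by a path in $S$ gives an ear that violates (1). Thus $g$ goes to $H$, and so $f'$ goes to $N$. Now follow $Q$ up to $f$, continue in $S$, and finish with $g$. This ear misses the end of $f'$ in $N$, again contrary to (1).

Hence $L=N$. The edges leaving $L$ are $|L|$ edges to $A$ and two edges to $H$, and therefore $d(B)=d(A)-|L|+2$. $\square$

**(2.3)** *Let $k\ge1$, let $U$ be contractible, let $X_1,\ldots,X_t$ be pairwise disjoint twigs of $U$, and let $Z=U-(X_1\cup\cdots\cup X_t)$. Suppose that $|Z|\le k$, and that for some $s$ both $X_1\cup\cdots\cup X_s$ and $X_{s+1}\cup\cdots\cup X_t$ have size at least $k$. Then $G$ has a contractible set of size $k$.*

*Proof.* Let $X$ be one of the twigs, and let $A=U-X$. By (2.1) and (2.2) there are sets $\emptyset=X^0\subsetneq X^1\subsetneq\cdots\subsetneq X^m=X$ such that $A\cup X^j$ is contractible and $\rho(A\cup X^j)=\rho(A)+2j$. For $j\ge1$ the set $X^j$ is connected and contains the end in $X$ of the edge between $X$ and $A$. Hence $2j=|X^j|+d(X^j)-2$, and so $|X^j|\le2j-1$. Moreover, since $V-(A\cup X^j)$ is $2$-connected,

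(1) *for all $j\ge 0$, every nonempty $S\subseteq X-X^j$ has at least two edges to $(V-U)\cup(X-X^j-S)$.*

Running through these sequences for $X_1,\ldots,X_s$ in turn, we obtain sets
$$\emptyset=P_0\subsetneq P_1\subsetneq\cdots\subsetneq P_h=X_1\cup\cdots\cup X_s$$
with $|P_j|\le2j-1$ for $j\ge1$. Let $r=k-|Z|$. Since $2h-1\ge k\ge r$, at least $1+\lceil r/2\rceil$ of the numbers $|P_j|$ lie in $\{0,1,\ldots,r\}$. Define sets $P'_j$ in the same way from $X_{s+1},\ldots,X_t$. Then at least $1+\lceil r/2\rceil$ of the numbers $r-|P'_j|$ lie in $\{0,1,\ldots,r\}$. Consequently $|P_i|+|P'_j|=r$ for some $i,j$, and $W=Z\cup P_i\cup P'_j$ has size $k$.

If two of the twigs are joined by an edge, then their union is $U$, so that $t=2$ and $Z=\emptyset$. Otherwise $Z$ is connected and every twig is joined to $Z$. In both cases $W$ is connected. Finally, let $S\subseteq U-W$ be nonempty, and choose one of the twigs, say $X$, that meets $S$. By (1) applied to $S\cap X$ we have $e(S,V-W-S)\ge2$. Thus $V-W$ is $2$-connected by $(*)$. $\square$

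Let us say that $G$ is *$k$-deficient* if it has no contractible set of size $k$.

**(2.4)** *Let $G$ be $k$-deficient, and let $U$ be contractible.*

*(i) If $X$ is a twig of $U$, then $|X|<k$ or $|U-X|<k$.*

*(ii) If $|U|\ge4k$, then there is a $2$-connected contractible set $Z\subseteq U$ with $|Z|>k$ such that every component of $U-Z$ is a twig of $U$.*

*Proof.* Statement (i) follows from (2.3) applied to the twigs $X$ and $U-X$.

For (ii), delete all cut-edges of the subgraph induced by $U$. The resulting components are the vertices of a tree whose edges are the cut-edges. By (i), exactly one side of each cut-edge has fewer than $k$ vertices; direct the edge away from that side. Let $Z$ be a component from which no edge is directed away. The components of $U-Z$ are twigs, each of size less than $k$, and $Z$ is contractible by repeated use of (2.1)(ii).

Suppose that $|Z|\le k$. Then these twigs have total size at least $3k$. Some of them have total size between $k$ and $2k$, and the others have total size at least $k$, contrary to (2.3). Thus $|Z|>k$. The subgraph induced by $Z$ is connected, has no cut-edge and has more than one vertex, and so it is $2$-connected. $\square$

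## 3. SMALL EDGE-CUTS

In this section we prove (1.4). We begin with an analog of (2.4)(i) for two edges. Its proof uses the standard method of choosing a path so that one component of its complement is as large as possible, which goes back to Tutte [8].

**(3.1)** *Let $G$ be $k$-deficient, and let a contractible set $U$ be partitioned into connected sets $X,Y$ with $e(X,Y)=2$. Then $|X|<3k$ or $|Y|<3k$.*

*Proof.* Suppose that $|X|,|Y|\ge3k$. Let $H=V-U$, and let $aa',bb'$ be the edges between $X$ and $Y$, where $a,b\in X$. Then $a\ne b$, for otherwise the twig $X-\{a\}$ violates (2.4)(i). By a *leg* we mean a path in $X-\{b\}$ from $a$ to a vertex with a neighbor in $H$.

(1) *There is a leg.*

For otherwise the component $S$ of $X-\{b\}$ containing $a$ has no edge to $H$. Since $d(S)\ge3$, there are two edges between $S$ and $b$. But then $d(S\cup\{b\})=2$, which is impossible. This proves (1).

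Choose a leg $Q$ such that the component $K$ of $X-Q$ containing $b$ is as large as possible. Let $N$ be the set of vertices of $X-K$ with a neighbor in $K$. By the choice of $Q$,

(2) *every leg disjoint from $K$ contains $N$.*

We regard $a'a$ as the first edge of $Q$, and an edge from its last vertex to $H$ as its last edge. At each vertex of $N$, one edge goes to $K$ and the other two are edges of $Q$.

(3) *The set $X-K-N$ is empty or is a twig of $U$.*

To see this, let $S$ be a component of $X-K-N$. Every edge of $\delta S$ that does not go to $H$ is an edge of $Q$, and there is such an edge because $X$ is connected. Let $f,f'$ be the first and last edges of $Q$ in $\delta S$. Between them $Q$ stays in $S$, since otherwise we could replace that part of $Q$ by a path in $S$, contrary to (2). Thus the remaining edges of $\delta S$, of which there is at least one, go to $H$. If $f'$ went to $N$, we could follow $Q$ up to $f$ and finish in $S$, again contrary to (2). Hence $f'$ is the last edge of $Q$. It follows that $S$ is the only component of $X-K-N$, and that $f$ is the only edge between $S$ and $U-S$. This proves (3).

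By (3) and (2.4)(i) we have $|X-K-N|\le k-1$. Also $|N|\le d(K)-1\le|K|+1$, because $bb'\in\delta K$. Therefore $3k\le|X|\le2|K|+k$, and so $|K|\ge k$.

Define $Q'$ and $K'$ in $Y$ in the same way. Then $Q$, $aa'$ and $Q'$ form an ear of $U$, and $K\cup K'$ is a component of $U-Q-Q'$. By (2.1) it is contractible. The only edge between $K$ and $K'$ is $bb'$, contrary to (2.4)(i). $\square$

A circuit $C$ of a graph $M$ is *peripheral* if it is induced and $M\setminus V(C)$ is connected. We need the following theorem of Tutte [8].

**(3.2)** *Every edge $f$ of a $3$-connected graph belongs to two peripheral circuits that have only $f$ and its ends in common.*

If $Y$ is contractible, we denote by $G/Y$ the graph obtained from $G$ by contracting $Y$ to one vertex $z$. It has no parallel edges, and it is $3$-connected. Indeed, deleting $z$ and one other vertex leaves it connected because $V-Y$ is $2$-connected, and deleting two vertices other than $z$ leaves it connected because $G$ is $3$-connected.

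The next statement is equivalent to (1.4).

**(3.3)** *Let $G$ be $k$-deficient, and let $X\subseteq V$ satisfy $d(X)\le4$. Then $|X|<6k$ or $|V-X|<6k$.*

*Proof.* We first show the following.

(1) *Let $S$ and $S'=V-S$ be $2$-connected, and let $q=d(S)\in\{3,4\}$. Then there are connected sets $K\subseteq S$ and $K'\subseteq S'$ such that $K\cup K'$ is contractible, $e(K,K')=q-2$, $2|K|\ge|S|+q-4$ and $2|K'|\ge|S'|+q-4$.*

Both $S$ and $S'$ are contractible. Call a pair of edges of $\delta S$ *good for $S$* if some peripheral circuit of $G/S'$ contains both. By (3.2) every edge of $\delta S$ is in at least two such pairs, and so at least $q$ pairs are good for $S$. Likewise at least $q$ pairs are good for $S'$. Since $2q>\binom q2$, some pair is good for both.

Let $P\subseteq S$ and $P'\subseteq S'$ be the paths obtained from the two peripheral circuits by deleting the contracted vertices. Let $K=S-P$ and $K'=S'-P'$; these sets are connected. As the circuits are induced, the other $q-2$ edges of $\delta S$ join $K$ to $K'$, and every vertex of $P$ has exactly one neighbor in $K$. The paths $P,P'$ and the chosen pair form a circuit of $G$, and so $K\cup K'$ is contractible. Finally, $|P|+q-2=d(K)\le|K|+2$, and similarly for $K'$. This proves (1).

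(2) *If $d(S)=3$, then $|S|\le2k$ or $|V-S|\le2k$.*

Suppose not. If $S$ had a partition into nonempty sets $S_1,S_2$ with $e(S_1,S_2)\le1$, then $d(S_1)+d(S_2)\le5$, which is impossible. Thus $S$ is $2$-connected, and so is $V-S$. The sets given by (1) have size at least $k$, contrary to (2.4)(i). This proves (2).

Now suppose that $|X|,|V-X|\ge6k$. By (2), $d(X)=4$. If $X$ has a partition into nonempty sets $X_1,X_2$ with $e(X_1,X_2)\le1$, then $d(X_1)=d(X_2)=3$, and the larger of $X_1,X_2$ violates (2). Thus $X$ is $2$-connected, and so is $V-X$. The sets given by (1) have size at least $3k$, contrary to (3.1). $\square$

## 4. MINIMAL CONTRACTIBLE SETS

The lemma of this section will be applied to a union of many small sets that may lie far apart. In [6] Tao studies a smallest contractible set containing two given vertices, and bounds the number of edges leaving its $2$-connected parts. We extend that argument to any number of given vertices.

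**(4.1)** *Let $G$ be $k$-deficient, let $U$ be contractible, and let $F\subseteq U$ with $|F|\ge4k$. Then there is a $2$-connected contractible set $Z\subseteq U$ with $|Z|>k$ and $d(Z)\le7d(F)$.*

*Proof.* We may assume that no proper contractible subset of $U$ contains $F$. Let $H=V-U$, let $q=d(F)$, and let $Z$ be as in (2.4)(ii). We show that $d(Z)\le7q$.

Call a vertex *marked* if it belongs to $F$ and is incident with an edge of $\delta F$. There are at most $q$ marked vertices. Every component of $F$ contains one, and so does every connected set that meets both $F$ and $V-F$. Each component of $U-Z$ meets $F$, by (2.1)(ii) and the minimality of $U$. Being a twig, it also has a neighbor in $H$, and hence it contains a marked vertex.

Let $T$ consist of the marked vertices in $Z$ and the vertices of $Z$ with a neighbor in $U-Z$. It follows that $1\le|T|\le q$ and $e(Z,U-Z)\le q$.

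We construct a $2$-connected subgraph $M$ of $G$ with $T\subseteq V(M)\subseteq Z$. Start with a circuit in $Z$ through a vertex of $T$. As long as some vertex of $T$ is missing, add a path in $Z$ through it that has distinct ends in the current subgraph and is otherwise disjoint from it. At most $q-1$ paths are added. Hence $M$ has at most $2q$ vertices of degree three, and $|E(M)|-|V(M)|\le q$.

A *node* is a vertex that belongs to $T$ or has degree three in $M$. A *segment* is a component of the graph obtained from $M$ by deleting the nodes. There are at most $3q$ nodes, and therefore at most $4q$ segments. Each segment is a path joined to the rest of $M$ by exactly two edges, and so deleting one segment from $M$ leaves a connected graph.

Let $R$ be the set of vertices of $Z-F$ with a neighbor in $H$. Each vertex of $R$ has two neighbors in $Z$ and one in $H$, and is not marked, and so it is not a node.

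(1) $|R|\le5q$.

For $v\in R$ choose a path $P_v$ in $Z$ from $v$ to $M$ that meets $M$ only in its last vertex $w_v$. If $w_v$ is a node, then $w_v\ne v$. In that case $w_v$ has degree two in $M$ and belongs to $T$, and $P_v$ ends with the unique edge at $w_v$ that is not in $M$.

Suppose that $|R|>5q$. Then there are distinct $u,v\in R$ such that either $w_u=w_v\in T$, or $w_u$ and $w_v$ lie in the same segment $I$. Let $S=(P_u\cup P_v)-\{w_u\}$ in the first case, and $S=P_u\cup P_v\cup I$ in the second. The set $S$ is connected and contains $u$ and $v$, and so it contains an ear $Q$ of $U$. It has no marked vertex and is not a subset of $F$, and so it is disjoint from $F$.

Now $V(M)-S$ is connected and contains $T$. Its union with $U-Z$ is a connected subset of $U-Q$ containing every marked vertex. Every component of $F$ contains a marked vertex and avoids $Q$. Hence $F$ lies in one component of $U-Q$. That component is contractible by (2.1), contrary to the minimality of $U$. This proves (1).

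An edge of $\delta Z$ either joins $R$ to $H$, or joins $F$ to $H$, or joins $Z$ to $U-Z$. Thus $d(Z)\le5q+q+q$. $\square$

## 5. REMOVING A NEIGHBOR

Let $A\subseteq U$ be contractible, and let $y\in U-A$ have a neighbor in $A$. What else must be removed from $U$ along with $y$, if the remainder is to be contractible and to contain $A$? A great deal may have to go, but it has the shape of a ladder. The next lemma makes this precise, and bounds the number of pieces of the ladder in terms of the number of new edges leaving the remainder.

**(5.1)** *Let $A\subseteq U$ be contractible, and let $y\in U-A$ have a neighbor in $A$. Then there are a contractible set $U'$ with $A\subseteq U'\subseteq U-\{y\}$, and a partition of $U-U'$ into a possibly empty set $E$ and nonempty sets $B_1,\ldots,B_s$, such that the following hold, where $p=e(U',U-U')$:*

*(i) $s\le3p$, and $d(B_i)\le4$ for $i=1,\ldots,s$;*

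*(ii) $U-E$ is contractible and contains $y$, and $e(E,U-E)\le2$; and*

*(iii) $d(U')\ge d(U)+p-3|E|-2$.*

*Proof.* Choose a maximal contractible set $U'$ with $A\subseteq U'\subseteq U-\{y\}$. Let $H=V-U$ and $L=U-U'$, and let $J$ be the $2$-connected graph $G\setminus U'$. Let $N$ be the set of vertices of $L$ with a neighbor in $U'$. Then $y\in N$ and $|N|=p$, and every vertex of $N$ has degree two in $J$.

Since $J$ is $2$-connected, $L$ contains an ear of $U$ through $y$. If $Q$ is any such ear, then by (2.1) and the maximality of $U'$, the set $U'$ is a component of $U-Q$. Thus

(1) *every ear of $U$ that lies in $L$ and contains $y$ contains $N$.*

Fix such an ear $Q$, and view it as the union of two edge-disjoint paths $Q_1,Q_2$ from $y$ to $H$. A set $S$ is *tight* if $y\in S\subseteq L$ and exactly two edges of $J$ leave $S$. These two edges form the *cut* of $S$. Each of $Q_1,Q_2$ uses exactly one of them.

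(2) *For every $v\in N$ there is a set $D_v$ of at most three edges that contains both edges of $J$ at $v$ and is a union of cuts of tight sets.*

If $v=y$ we take the cut of $\{y\}$, so let $v\ne y$. Two edge-disjoint paths from $y$ to $H$ in $J\setminus v$, each stopped on reaching $H$, would have no internal vertex in common, because $G$ is cubic. They would therefore form an ear violating (1). By Menger's theorem there is a set $S$ with $y\in S\subseteq L-\{v\}$ such that at most one edge of $J\setminus v$ leaves $S$. At least two edges of $J$ leave each of $S$ and $S\cup\{v\}$, and $v$ has degree two in $J$. Hence $v$ has exactly one neighbor in $S$, both sets are tight, and their cuts share an edge. The union of these cuts is as required. This proves (2).

Let $D$ be the union of the sets $D_v$ over all $v\in N$. Then $|D|\le3p$, and every edge of $D$ belongs to $Q_1$ or $Q_2$. No edge of $D$ has both ends in $H$, and so one component of $J\setminus D$ contains $H$. Let its vertex-set be $H\cup E$, where $E\subseteq L$. Let $B_1,\ldots,B_s$ be the vertex-sets of the other components. Then $s\le|D|\le3p$. Every vertex of $N$ forms one of the sets $B_i$ by itself. The remaining sets $B_i$, and the set $E$, have no edge to $U'$.

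(3) *Neither $Q_1$ nor $Q_2$ returns to a component of $J\setminus D$ after leaving it.*

For the path leaves along an edge of the cut of some tight set, where this cut is contained in $D$. The component lies on one side of that cut, and the path crosses the cut only once. This proves (3).

By (3), at most four edges of $J$ leave each $B_i$, and (i) follows. Also by (3), exactly two edges join $H\cup E$ to $L-E$. Hence $e(E,U-E)\le2$ and $e(L,H)\le3|E|+2$. Since $d(U')=d(U)-e(L,H)+p$, we obtain (iii).

It remains to show that $U-E$ is contractible. By (3), the set $Q-E$ is connected. It contains $y$, which has a neighbor in $U'$. It meets every $B_i$, because some edge of $D$ has an end in $B_i$. Thus $U-E$ is connected.

Suppose that a nonempty set $S\subseteq E$ has at most one edge to $(H\cup E)-S$. Since $d(S)\ge3$ and $S$ has no edge to $U'$, both edges between $H\cup E$ and $L-E$ have an end in $S$. But then at most one edge of $J$ leaves $S\cup(L-E)$, which is impossible. Thus $H\cup E$ is $2$-connected by $(*)$, and (ii) holds. $\square$

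## 6. THE QUADRATIC BOUND

One more lemma is needed, to supply the sets from which the shrinking process starts.

**(6.1)** *Let $A$ be contractible, and let $r$ be an integer with $\rho(A)\le r\le n$. Then there is a contractible set $U\supseteq A$ with $\rho(U)\in\{r-1,r\}$ and $2|U-A|\ge\rho(U)-\rho(A)$.*

*Proof.* Apply (3.2) to an edge of $G/A$ that is not incident with the contracted vertex. One of the two circuits avoids that vertex, and so it is a peripheral circuit $C$ of $G$ disjoint from $A$. The set $W=V-V(C)$ is contractible and contains $A$. Moreover $d(W)=|V(C)|$, and so $\rho(W)=n$. By (2.2) there is a strictly increasing sequence of contractible sets from $A$ to $W$ in which $\rho$ grows by two at each step. One of its terms is as required. $\square$

The following implies (1.3).

**(6.2)** *If $G$ is $k$-deficient, then $n<10^5k^2$.*

*Proof.* Suppose that $n\ge10^5k^2$. Every single vertex is contractible, and so by (6.1) there is a contractible set $X$ with $\rho(X)\in\{2k+2,2k+3\}$. Since $3\le d(X)\le|X|+2$, we have $k\le|X|\le2k$ and $d(X)\le k+3$.

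Among all contractible sets $A_0$ with $k\le|A_0|\le n/2$, choose one with $d(A_0)$ minimum, and let $c=d(A_0)$. Then $3\le c\le k+3$. By (6.1) with $r=n-6k$ there is a contractible set $U_0\supseteq A_0$ with
$$|V-U_0|\ge6k\qquad\text{and}\qquad|U_0-A_0|\ge\tfrac12\bigl(n-6k-1-\tfrac n2-c\bigr)\ge\tfrac n5 .$$

(1) *If $B_1,\ldots,B_s$ are pairwise disjoint subsets of $U_0$ with $d(B_i)\le4$ for all $i$, then $|B_1|+\cdots+|B_s|\le4k+336ks/c$.*

By (3.3) each $B_i$ has size less than $6k$, and so (1) holds if $c\le56$. Assume that $c>56$, and let $t=\lceil c/28\rceil-1$. Then $28t<c$ and $t\ge c/56$.

Let $F$ be the union of the $t$ largest of the sets $B_i$, or of all of them if $s<t$. Then $d(F)\le4t$. Suppose that $|F|\ge4k$. By (4.1) there is a $2$-connected contractible set $Z\subseteq U_0$ with $|Z|>k$ and $d(Z)\le28t<c$. Both $Z$ and $V-Z$ are contractible and have size at least $k$, and the smaller of them contradicts the choice of $A_0$. Thus $|F|<4k$, and each of the remaining sets has size less than $4k/t\le224k/c$. This proves (1).

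We now repeatedly modify a pair $A\subseteq U$ of contractible sets, starting from $A=A_0$ and $U=U_0$. We stop as soon as $e(A,U-A)\le1$. Until then we make the following moves.

- If there is a contractible set $Y$ with $A\subsetneq Y\subseteq U$, $|Y|\le3k$ and $e(Y,U-Y)\le2$, we replace $A$ by $Y$.
- Otherwise we choose $y\in U-A$ with a neighbor in $A$, apply (5.1), and replace $U$ by $U'$. We call this a *shrinking move*.

Every move decreases $|U-A|$, and so the process stops, say with the pair $A^*\subseteq U^*$. No move increases $e(A,U-A)$, and every shrinking move decreases it. Hence there are at most $c$ shrinking moves.

(2) *In every shrinking move, with the notation of (5.1), $|E|<3k$ and $d(U')\ge d(U)+p-9k$.*

By (5.1)(ii), the set $U-E$ is contractible, properly contains $A$, and has at most two edges to $E$. As no move of the first kind was available, $|U-E|>3k$. If $E$ is connected and $e(E,U-E)=2$, then $|E|<3k$ by (3.1). Otherwise $E$ is a union of at most two twigs of $U$, each of size less than $k$ by (2.4)(i). The second assertion now follows from (5.1)(iii). This proves (2).

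The set $U^*-A^*$ is empty or is a twig of $U^*$, and $|A^*|\ge k$. Thus $|U^*-A^*|<k$ by (2.4)(i). Also, either $A^*=A_0$ or $|A^*|\le3k$. Therefore
$$|U^*-A_0|\le4k\qquad\text{and}\qquad d(U^*)\le c+12k .$$
By (2), the sum of the numbers $p$ over all shrinking moves is at most
$$d(U^*)+9kc\le c+12k+9kc\le14kc .$$
By (5.1)(i), the shrinking moves therefore produce at most $42kc$ sets $B_i$ altogether. These sets are pairwise disjoint, and so by (1) their total size is at most $4k+14112k^2$.

Every vertex of $U_0-A_0$ belongs to $U^*-A_0$, or to one of the sets $E$, or to one of the sets $B_i$. Hence
$$\frac n5\le|U_0-A_0|\le4k+3k(k+3)+4k+14112k^2\le14132k^2,$$
contrary to $n\ge10^5k^2$. $\square$
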